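# Bottlenecks and mixing in random Apollonian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieze and Tsourakakis conjectured that the conductance of a random Apollonian network with $n$ vertices has order $n^{-1/2}$. We disprove this and determine the true behavior: there is an exponent $\alpha>0.51$ such that the conductance, multiplied by $n^{\alpha}$, converges almost surely to a positive finite limit. The dual map, with distances divided by $n^{1-\alpha}$, converges for the Gromov–Hausdorff topology.

The simple random walk is governed by a second exponent $\beta>\alpha$, with $2/3<\beta\le 4/5$. On the time scale $n^\beta$, its semigroup, its low eigenvalues and its mixing time converge almost surely, and there is no cutoff.

## 1. Introduction

Draw a triangle in the plane. At each step, pick one of the finite faces uniformly at random, put a new vertex in it, and join this vertex to the three corners of the face. The triangulation $G_n$ obtained after $n$ steps is the *random Apollonian network*. It has $n+3$ vertices, $3n+3$ edges and $2n+1$ finite faces. We are interested in two measures of how well it is connected.

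- The first is the *conductance*
$$\Phi_n=\min_{S}\frac{|\partial S|}{\min(\operatorname{vol}S,\operatorname{vol}S^c)}.$$
Here $S$ ranges over the nonempty proper sets of vertices, $\partial S$ is the set of edges leaving $S$, and $\operatorname{vol}S$ is the sum of the degrees in $S$.
- The second is the time that the simple random walk needs to reach equilibrium.

The oldest vertices have degrees of order $\sqrt n$, and three of them separate $G_n$ into parts of linear size. Hence $\Phi_n$ is at most of order $n^{-1/2}$, and Frieze and Tsourakakis [11] conjectured that this is the right order. However, a cut may pass on either side of each vertex that it meets, and the side that is more expensive on average is sometimes the cheaper one. This saving occurs at every scale, and it changes the exponent.

The aim of this paper is to obtain the first order asymptotics of both quantities. The results are described below and stated formally in the relevant sections.

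### 1.1 Contents

In Section 2 we embed $(G_n)$ in continuous time and define two *boundary forms*. One records the minimal cuts between the three outer vertices, and the other the effective electrical conductances between them. They satisfy recursions of the same type, and we treat them together.

Section 3 shows that each boundary form, divided by a pure exponential, converges almost surely (Theorem 8). This defines two constants, which satisfy (Proposition 9)
$$0.51<\alpha<\beta,\qquad 2/3<\beta\le 4/5 .$$
We have no closed expression for them.

Section 4 deals with cuts. Its main results are:

- the almost sure convergence of $n^\alpha\Phi_n$ to a positive finite limit, which disproves the conjecture (Theorem 12);
- the almost sure convergence of the dual map, with distances divided by $n^{1-\alpha}$, for the Gromov–Hausdorff topology (Theorem 13).

Section 5 deals with the random walk. We prove:

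- the convergence of its semigroup on the time scale $n^\beta$, and of its spectral gap multiplied by $n^\beta$ (Theorem 14);
- the convergence of its mixing time divided by $n^\beta$, and the absence of cutoff (Theorem 15).

Since $\alpha<\beta<2\alpha$, both sides of Cheeger's inequality miss the spectral gap by a power of $n$. The Appendix contains the proof of a stability estimate used in Section 3.

### 1.2 Literature about random Apollonian networks

The model was introduced by Zhou, Yan and Wang [21]. Albenque and Marckert [1] proved that the distance between two random vertices is asymptotic to $(6/11)\log n$, and deduced that $G_n$ has no Gromov–Hausdorff limit at this scale. We use their coding of faces by words and their description of the masses of the triangles as a fragmentation of $[0,1]$.

Besides the conductance, Frieze and Tsourakakis [11] asked about the diameter and the longest path. These two questions were answered by Ebrahimzadeh et al. [10]; see also [6]. For the conductance, the only earlier estimate that we know is the upper bound coming from the degrees. Mehrabian and Pourmiri [17] give the analogous bound for random $k$-trees.

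The random walk has been studied in physics. Bianconi and Dorogovtsev [3] computed the spectral dimension of the deterministic Apollonian network by renormalization, and observed numerically that randomness lowers it; see also [19]. We know of no earlier rigorous determination of the order of the spectral gap or of the mixing time of $G_n$.

### 1.3 Literature about recursions on random hierarchical networks

Distances and resistances in random series-parallel graphs were studied by Hambly and Jordan [13], and recently in [9]. Galis, Gurel-Gurevich and Peled [12] treat general edge replacements and prove the analogue of the submultiplicativity in (3) below. Khristoforov, Kleptsyn and Triestino [14] construct stationary random metrics on hierarchical graphs and on the Sierpiński gasket.

The work closest to Section 3 is that of Neroli [20]. It proves the convergence of normalized distances and resistances for critical percolation clusters on hierarchical lattices, using concavity, superadditivity and path counting. There the cells have two terminals and are all refined at the same time, so the recursion is scalar. Here the cells have three terminals and are refined at independent random times. The recursion acts on a cone of forms, and only low negative moments are finite.

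Several ideas below are classical. The tightness argument of Proposition 4 is in the spirit of Dekking and Host [8]. Proposition 5 is a uniform version, for our graphs, of the continuity of the time constant in first passage percolation (Cox and Kesten [7]). The comparison of two solutions through their best ratio, in Lemma 7, comes from nonlinear Perron–Frobenius theory; see Metz [18] for its use on Dirichlet forms, and Kumagai and Kusuoka [15] for homogenization on fractals.

## 2. Stack-triangulations and their boundary forms

### 2.1 Words and clocks

Following [1], we index triangles by words on $\{1,2,3\}$. We write $|u|$ for the length of $u$, and $u\preceq v$ when $u$ is a prefix of $v$. The triangle $\varnothing$ has ordered corners $(o_1,o_2,o_3)$. Splitting a triangle $u$ creates a vertex $x_u$ and three triangles $u1,u2,u3$, where $ui$ is obtained from $u$ by replacing its $i$th corner by $x_u$. A *stack-triangulation* $G$ is the result of finitely many splittings, and $F(G)$ is its set of finite faces.

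Let $(\xi_u)$ be independent exponential variables with mean 1, and write $\xi=\xi_\varnothing$. The triangle $u$ is born at time $b_u=\sum_{v\prec u}\xi_v$ and splits at time $b_u+\xi_u$. Let $T_t$ be the triangulation at time $t$, let $(\mathcal F_t)$ be its filtration, and put $N_t=|F(T_t)|$. If $t_n$ is the time of the $n$th splitting, we may take $G_n=T_{t_n}$.

The process $N$ is a Markov branching process. The martingale $e^{-2t}N_t$ is bounded in every $L^k$ and converges a.s. to a limit $W>0$ [2, Chapter III].

### 2.2 Forms

We work with a parameter $p\in\{1,2\}$. Put $\mathbb S=\{0,1\}$ if $p=1$, and $\mathbb S=\mathbb R$ if $p=2$.

**Definition 1.** A *form* is a function $A:\mathbb S^3\to[0,\infty)$ that vanishes on constant vectors, satisfies $A(1-h)=A(h)$ if $p=1$, and is a quadratic form if $p=2$. For $p=2$, it is *Markov* if $A(h)=\sum_{i<j}c_{ij}(h_i-h_j)^2$ with $c_{ij}\ge0$. For $p=1$, every form is called Markov.

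A form is determined by its values at the basis vectors $\mathbf e_1,\mathbf e_2,\mathbf e_3$. Thus forms make up a closed convex cone in a space of dimension three, which we order pointwise. Set
$$D(h)=\tfrac12\sum_{i<j}|h_i-h_j|^p,\qquad \|A\|=\max_{D(h)=1}|A(h)|,\qquad m(A)=\min_{D(h)=1}A(h).$$
We call $A$ *definite* if $m(A)>0$. We have $D(\mathbf e_i)=1$, and every form satisfies $\|A\|\le\sum_iA(\mathbf e_i)\le3\|A\|$.

A random form, or a random pair of forms, is *symmetric* if its law is invariant under the permutations of the three coordinates. The mean of a symmetric form is a multiple of $D$.

For a function $f$ on the vertices, let $f_u$ be the vector of its values at the corners of $u$. Given forms $(A_u)_{u\in F(G)}$, define
$$\Lambda_G((A_u))(h)=\min\Big\{\sum_{u\in F(G)}A_u(f_u)\ :\ f:V(G)\to\mathbb S,\ f_\varnothing=h\Big\}.$$
The map $\Lambda_G$ is nondecreasing, positively homogeneous and superadditive. It is therefore concave, and continuous at families of definite forms. It preserves Markov forms, by the star-triangle transformation.

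After one splitting we simply write
$$\Lambda(A_1,A_2,A_3)(h)=\min_x\big[A_1(x,h_2,h_3)+A_2(h_1,x,h_3)+A_3(h_1,h_2,x)\big].$$
For $p=1$ this reads
$$\Lambda(A_1,A_2,A_3)(\mathbf e_1)=\min\big(A_2(\mathbf e_1)+A_3(\mathbf e_1),\ A_1(\mathbf e_1)+A_2(\mathbf e_3)+A_3(\mathbf e_2)\big).\tag{1}$$

Put $\bar\kappa=1$ if $p=1$, and $\bar\kappa=2/3$ if $p=2$. We write $\operatorname{med}$ for the median of three numbers.

**Lemma 1.**

*(i) $\Lambda(D,D,D)=(1+\bar\kappa)D$.*

*(ii) $\|\Lambda_G((A_u))\|\le\sum_u\|A_u\|$.*

*(iii) $m(\Lambda(A_1,A_2,A_3))\ge\frac12\operatorname{med}_i m(A_i)$.*

**Proof.** For $p=1$, (i) and (ii) are immediate. For $p=2$, take $h$ with zero sum. Replacing $h_i$ by $x=0$ turns $D(h)=\frac32|h|^2$ into $D(h)-2h_i^2$. This gives (ii) by induction, and (i) because $x=0$ is optimal there.

For (iii), suppose that $A_1,A_2\ge D$. Their sum is at least
$$\tfrac12\big(|h_2-h_3|^p+|h_1-h_3|^p+|x-h_1|^p+|x-h_2|^p\big)\ge \tfrac12D(h).\qquad\square$$

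### 2.3 The boundary form

If $X$ is a random form, $\Lambda_G(X)$ denotes the result of putting independent copies of $X$ on the faces of $G$. We put $\Lambda_t(X)=\Lambda_{T_t}(X)$, the copies being independent of $T_t$. When several variables are defined jointly, we use the same triangulation and independent copies of the whole family. By concavity, $\mathbb E\Lambda_G(X)\le\Lambda_G(\mathbb EX)$.

The *boundary form* is $Q_t=\Lambda_{T_t}(D)$. It is symmetric, Markov and nondecreasing in $t$, with $Q_0=D$. Write $\mathbb EQ_t=q(t)D$. The branching property at time $t$ gives, jointly in $s$,
$$Q_{t+s}=\Lambda_t(Q_s).\tag{2}$$
Consequently,
$$\mathbb E(Q_{t+s}\mid\mathcal F_t)\le q(s)Q_t,\qquad q(t+s)\le q(t)q(s),\qquad q(t)\le e^{\bar\kappa t}.\tag{3}$$
For the last bound, note that $q(t)=1+\bar\kappa t+O(t^2)$ as $t\to0$, by Lemma 1, and use $q(t)\le q(t/k)^k$.

## 3. Asymptotic behavior of the boundary forms

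### 3.1 Tightness and moments

The first lemma says that a small density of nonzero forms is enough to produce a large definite form.

**Lemma 2.** *Let $\varepsilon,L>0$. For all large $s$, every symmetric random form $X$ with $\mathbb P(\|X\|\ge1)\ge\varepsilon$ satisfies $\mathbb P(\Lambda_s(X)\ge LD)\ge1-\varepsilon$.*

**Proof.** Let $\|A\|=1$. We first find permuted copies $A_1,A_2,A_3$ of $A$ such that $m\circ\Lambda$ is bounded away from zero near $(A_1,A_2,A_3)$.

For $p=1$, choose them so that $A_1(\mathbf e_2)$, $A_2(\mathbf e_3)$ and $A_3(\mathbf e_1)$ are positive, and use (1) and its cyclic shifts.

For $p=2$, after a permutation we have $A(h)\ge(ah_1+bh_2+ch_3)^2$ with $a+b+c=0$ and $a\ne0$. Choose the copies so that the three linear forms are
$$ax+bh_2+ch_3,\qquad ax+bh_3+ch_1,\qquad ax+bh_1+ch_2.$$
At $x=0$ their determinant is $b^3+c^3\neq0$. The total quadratic form in $(h,x)$ is thus positive definite modulo constants, which is an open condition.

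Cover the compact set $\{\|A\|=1\}$ by finitely many, say $J$, of the resulting neighborhoods. For one of them, $\|X\|\ge1$ and $X/\|X\|$ lies in it with probability at least $\varepsilon/J$. By symmetry, the same holds for its permuted copies. So there is a universal $c_0>0$ with
$$\mathbb P(\Lambda_1(X)\ge c_0D)\ge\varepsilon':=\mathbb P(N_1=3)(\varepsilon/J)^3.$$

Now put copies of $\Lambda_1(X)$ on the faces of $T_{s-1}$; this produces $\Lambda_s(X)$. The triangles $w=3^j$ all contain $o_1$ and $o_2$, and the number of them that have split is Poisson with mean $s-1$. For each of these, one face inside $w1$ contains the edge $x_wo_2$, and one face inside $w2$ contains $x_wo_1$. All these faces are distinct. If the two faces attached to $w$ carry forms $\ge c_0D$, they contribute at least $\frac{c_0}4|h_1-h_2|^p$.

Hence $\Lambda_s(X)(h)\ge\frac{c_0}{4}\,\mathcal N\,|h_1-h_2|^p$, where $\mathcal N$ dominates a Poisson variable with mean $(s-1)\varepsilon'^2$. Average this over the three sides of $\varnothing$. $\square$

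**Lemma 3.** *Let $U\in(0,1]$ be a random variable with $\mathbb EU^{-r}<\infty$. Let $\varphi:(0,\infty)\to[0,1]$ be nonincreasing, with limit $0$ at infinity. If $\varphi(x)\le\mathbb E\min(1,3\varphi(xU)^2)$ for all $x$, then $\varphi(x)=O(x^{-r})$.*

**Proof.** Put $B=\mathbb EU^{-r}$ and choose $x_0$ with $3\varphi(x_0)\le1/(2B)$. Then
$$\varphi(x)\le\mathbb P(xU<x_0)+\mathbb E\varphi(xU)/(2B).$$
The finite quantity $S(y)=\sup_{x\le y}x^r\varphi(x)$ therefore satisfies $S(y)\le Bx_0^r+S(y)/2$. $\square$

**Proposition 4.** *We have $q(t)\to\infty$. For all $k\ge1$ and $0<r<1/\bar\kappa$,*
$$\sup_t\mathbb E\big(\|Q_t\|/q(t)\big)^k<\infty,\qquad\sup_t\mathbb E\big(q(t)/m(Q_t)\big)^r<\infty.$$

**Proof.** *Tightness.* Fix $\varepsilon<1/6$, and take $s$ from Lemma 2 with $L=1$. Choose $y$ such that
$$\mathbb P(\|Q_t\|>y)\le\varepsilon\le\mathbb P(\|Q_t\|\ge y).$$
Since $Q_{t+s}=\Lambda_s(Q_t)$, we have $\mathbb P(Q_{t+s}\ge yD)\ge1-\varepsilon$.

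Let $h$ be $\mathcal F_t$-measurable, with $D(h)=1$ and $Q_t(h)=m(Q_t)$. By (3) and Markov's inequality, $\mathbb P(Q_{t+s}(h)>e^sm(Q_t)/\varepsilon)\le\varepsilon$. Hence, with probability at least $1-3\varepsilon$,
$$\varepsilon e^{-s}y\le m(Q_t)\le\|Q_t\|\le y.$$
A median $\nu_t$ of $\|Q_t\|$ lies in the same interval. So $\|Q_t\|/\nu_t$ and $\nu_t/m(Q_t)$ are tight families.

*Positive moments.* By Lemma 2, we can fix $s$ such that $\nu_{t+s}\ge2\nu_t$ for all $t$. Put $X_t=\|Q_t\|/\nu_t$ and $y_t=\mathbb EX_t^k$, with $k\ge2$ an integer. By Lemma 1(ii), $2X_{t+s}$ is at most a sum of $N_s$ independent copies of $X_t$. Expand the $k$th power and bound the mixed terms by log-convexity of moments. This gives
$$y_{t+s}\le2^{-k}e^{2s}y_t+\mathbb EN_s^k\cdot\mathbb EX_t\cdot y_t^{1-1/k}.$$
Moreover $\mathbb EX_t\le L+\mathbb P(X_t>L)^{1/2}y_t^{1/k}$ for every $L$. Taking $k$ large and then $L$ large, we obtain $y_{t+s}\le y_t/2+C$. Thus all moments of $X_t$ are bounded. In particular, $q(t)/\nu_t$ is bounded above and below, and $q(t)\to\infty$.

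*Negative moments.* Let $\varphi(x)=\sup_t\mathbb P(m(Q_t)<q(t)/x)$. It tends to $0$ at infinity, and equals $1$ for $x<1$ (take $t=0$). Put $U=e^{-\bar\kappa\xi}/2$, and suppose that $m(Q_t)<q(t)/x$.

If $\xi>t$, then (3) forces $xU<1$. If $\xi\le t$, then by Lemma 1(iii) and (3), two of the three children have boundary forms with $m<q(t-\xi)/(xU)$. Conditioning on $\xi$, we see that Lemma 3 applies for every $r<1/\bar\kappa$. $\square$

### 3.2 Stability

Put $r_1=1/2$ and $r_2=5/4$. For $M\ge1$, let $\mathcal K(M)$ be the class of random Markov forms $X$ such that
$$\mathbb E\|X\|^4\le M\qquad\text{and}\qquad\mathbb E\,m(X)^{-r_p}\le M.$$
By Proposition 4, all the forms $Q_t/q(t)$ belong to one such class.

**Proposition 5.** *For all $M$ and $\eta>0$ there is $\delta>0$ with the following property. Let $X\in\mathcal K(M)$, and let $\zeta\ge0$ be defined jointly with $X$, with $\mathbb E\zeta^2\le\delta^2$. Then, for every stack-triangulation $G$,*
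$$\mathbb E\Lambda_G(X+\zeta D)\le(1+\eta)\,\mathbb E\Lambda_G(X).$$

The important point is that $\delta$ does not depend on $G$. The proof is given in Section 6.

**Corollary 6.** *The following bounds hold for all $X\in\mathcal K(M)$ and all $G$.*

*(i) $c\,\Lambda_G(D)\le\mathbb E\Lambda_G(X)\le M\Lambda_G(D)$, with $c=c(M)>0$.*

*(ii) If $X\ge\delta D$, then $\mathbb E\|\Lambda_G(X)-\mathbb E\Lambda_G(X)\|^2\le C(M,\delta)\|\Lambda_G(D)\|$.*

*(iii) For every $\eta>0$, $\ \mathbb E\|\Lambda_G(X)-\mathbb E\Lambda_G(X)\|\le\eta\|\Lambda_G(D)\|+C(M,\eta)$.*

**Proof.** (i) The upper bound follows from concavity. For the lower bound, apply Proposition 5 with $\eta=1$ and $\zeta=\delta$.

(ii) We use the Efron–Stein inequality [4, Theorem 3.1]: if $Y$ is a function of independent variables, and $Y^{(u)}$ is obtained by resampling the $u$th one, then $\operatorname{Var}Y\le\sum_u\mathbb E(Y^{(u)}-Y)_+^2$.

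Take $Y=\Lambda_G(X)(\mathbf e_i)$, with minimizer $f$. The forms are Markov, so $f$ takes values in $[0,1]$ and $D(f_u)\le1$. Replacing $X_u$ by $X'_u$ increases $Y$ by at most $\|X'_u\|D(f_u)$. Hence
$$\operatorname{Var}Y\le M\,\mathbb E\sum_uD(f_u)\le M\delta^{-1}\mathbb EY.$$

(iii) Apply (ii) to $X+\delta D$. By Proposition 5 and (i), the mean of the nonnegative difference $\Lambda_G(X+\delta D)-\Lambda_G(X)$ is at most an arbitrarily small multiple of $\Lambda_G(D)$ when $\delta$ is small. $\square$

From (2), (3) and Corollary 6(i), we get a constant $c_1>0$ such that
$$c_1q(t)q(s)\le q(t+s)\le q(t)q(s).\tag{4}$$

### 3.3 Convergence

**Lemma 7.** *Let $(X_j,Y_j)$, $j\ge0$, be symmetric pairs of forms in $\mathcal K(M)$. Assume that for all $i<j$ there is a coupling in which*
$$X_i\le\frac{q(i)}{q(j)}\Lambda_{j-i}(X_j),\qquad Y_i=\frac{q(i)}{q(j)}\Lambda_{j-i}(Y_j).\tag{5}$$
*Then there is a constant $a>0$ such that $Y_j\ge aX_j$ a.s. for all $j$, and $\liminf_j\mathbb E\|Y_j-aX_j\|=0$.*

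**Proof.** We begin with the following claim.

$(*)$ If $b>0$ and $\mathbb E\Lambda_G(Y_j)\ge b\,\mathbb E\Lambda_G(X_j)$ for all $G$ and all large $j$, then $Y_i\ge bX_i$ a.s. for all $i$.

Indeed, condition on $T_{j-i}$ and apply Corollary 6(iii) and (4). For $D(h)=1$, we obtain
$$\mathbb E\big(bX_i(h)-Y_i(h)\big)_+\le(1+b)\,\frac{3\eta\,q(j-i)+C(M,\eta)}{c_1q(j-i)}.$$
Let $j\to\infty$, and then $\eta\to0$.

Let $a$ be the largest constant such that $\Delta_j:=Y_j-aX_j\ge0$ a.s. for all $j$. By $(*)$ and Corollary 6(i), we have $a>0$. Suppose that $\liminf\mathbb E\|\Delta_j\|>0$. Second moments are bounded, so there is $\varepsilon>0$ with $\mathbb P(\|\Delta_j\|\ge\varepsilon)\ge\varepsilon$ for all large $j$.

Choose $\eta$ such that $a':=(a+1/M)/(1+\eta)>a$. All the forms $aX_j+\chi D$ with $0\le\chi\le1$ belong to one class $\mathcal K(M')$. Let $\delta$ be given by Proposition 5 for $M'$ and $\eta$.

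By (5), (3) and superadditivity, $\Delta_j\ge e^{-s}\Lambda_s(\Delta_{j+s})$ for every integer $s\ge1$. Lemma 2 then gives $\rho\in(0,1]$ such that
$$\mathbb P(\Delta_j\ge\rho D)\ge1-\delta^2\qquad\text{for all large }j.$$
Let $\chi$ be the indicator of this event. Proposition 5, with $\zeta=1-\chi$, gives
$$\mathbb E\Lambda_G(aX_j+\chi D)\ge\frac{\mathbb E\Lambda_G(aX_j+D)}{1+\eta}\ge\frac{a\,\mathbb E\Lambda_G(X_j)+\Lambda_G(D)}{1+\eta}\ge a'\,\mathbb E\Lambda_G(X_j).$$
Since $Y_j\ge(1-\rho)aX_j+\rho(aX_j+\chi D)$, concavity yields
$$\mathbb E\Lambda_G(Y_j)\ge\big((1-\rho)a+\rho a'\big)\,\mathbb E\Lambda_G(X_j).$$
By $(*)$, this contradicts the maximality of $a$. $\square$

**Theorem 8.** *There are a constant $\kappa=\kappa_p>0$ and a definite random form $Z$ such that*
$$e^{-\kappa t}Q_t\longrightarrow Z\quad\text{a.s. and in every }L^k.$$
*The variable $\sup_te^{-\kappa t}\|Q_t\|$ has moments of all orders, and $Z\in\mathcal K(M)$ for some $M$. If $Z^u$ is the corresponding limit for the triangle $u$, with time counted from $b_u$, then*
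$$Z^u=e^{-\kappa\xi_u}\Lambda(Z^{u1},Z^{u2},Z^{u3}).\tag{6}$$

**Proof.** *Convergence of $Q_t/q(t)$.* Let $s_n,s_n'\to\infty$. By Proposition 4 and (4), there is a subsequence along which, for every $j$, the pair
$$q(j)\Big(\frac{Q_{s_n-j}}{q(s_n)},\frac{Q_{s'_n-j}}{q(s'_n)}\Big)$$
converges in law. The limits $(X_j,Y_j)$ are symmetric and lie in one class $\mathcal K(M)$. By (2) and continuity, they satisfy (5) with two equalities. Also $\mathbb EX_0=\mathbb EY_0=D$.

Let $a$ be given by Lemma 7. Since $Y_0\ge aX_0$, we have $a\le1$. Along a subsequence, $\zeta=\|Y_j-aX_j\|$ tends to $0$ in $L^1$, and hence in $L^2$ because fourth moments are bounded. For $j$ large in this subsequence, Proposition 5 gives
$$D=\mathbb E\Lambda_j(Y_j)/q(j)\le(1+\eta)a\,\mathbb E\Lambda_j(X_j)/q(j)=(1+\eta)aD.$$
Thus $a=1$, and $Y_0=X_0$ a.s. This shows that $Q_t/q(t)$ is Cauchy in probability. It therefore converges in every $L^k$ to some $Z_0\in\mathcal K(M)$.

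*The normalization.* Apply Proposition 5 in both directions, with $\zeta=\|Q_s/q(s)-Z_0\|$. For each $\eta$, for all large $s$ and all $G$,
$$(1+\eta)^{-1}\mathbb E\Lambda_G(Z_0)\le\mathbb E\Lambda_G(Q_s)/q(s)\le(1+\eta)\mathbb E\Lambda_G(Z_0).\tag{7}$$
Take $G=T_t$ and write $\mathbb E\Lambda_t(Z_0)=\ell(t)D$. Then $q(t+s)/(q(s)\ell(t))\to1$ as $s\to\infty$, *uniformly in $t$*.

The function $\ell$ is thus multiplicative and nondecreasing, so $\ell(t)=e^{\kappa t}$. By the uniformity, $\log q(t)-\kappa t$ is Cauchy. Hence $e^{-\kappa t}q(t)\to z\in(0,\infty)$, and $\kappa>0$ because $q\to\infty$. Put $Z=zZ_0$.

*Almost sure convergence.* Letting $s\to\infty$ in (2) gives $Z=e^{-\kappa t}\Lambda_t(Z)$. By Corollary 6(i), the martingale $\bar Z_t=\mathbb E(Z\mid\mathcal F_t)$ satisfies $\bar Z_t\ge ce^{-\kappa t}Q_t$. Doob's inequality gives the moments of the supremum.

Fix $\eta$. By (7), we can fix $s$ such that, for all $t$, the form $e^{-\kappa(t+s)}\mathbb E(Q_{t+s}\mid\mathcal F_t)$ is within a factor $(1+\eta)^2$ of $\bar Z_t$. Since $Q_s\ge D$, Corollary 6(ii) gives
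$$e^{-2\kappa t}\,\mathbb E\|Q_{t+s}-\mathbb E(Q_{t+s}\mid\mathcal F_t)\|^2=O(e^{-\kappa t}).$$
This is summable over $t\in\eta\mathbb N$. Since $\bar Z_t\to Z$ a.s. and $Q$ is nondecreasing, every limit point of $e^{-\kappa t}Q_t$ is a.s. within a factor $(1+\eta)^2e^{\kappa\eta}$ of $Z$. Let $\eta\to0$. Finally, (6) follows by decomposing at the first splitting. $\square$

### 3.4 The two exponents

We define
$$\alpha=1-\kappa_1/2,\qquad\beta=1-\kappa_2/2.$$

**Proposition 9.** *We have $2/5\le\kappa_2<2/3$ and $\kappa_2<\kappa_1<0.98$.*

**Proof.** Put $U_u=e^{-\xi_u}$, which is uniform on $[0,1]$, and $a_u=U_u^\kappa$. By (6),
$$\mathbb E\Lambda(Z^1,Z^2,Z^3)=(1+\kappa)zD,\qquad\mathbb E(Z^u\mid\xi_u)=(1+\kappa)z\,a_uD.\tag{8}$$

*The bound $\kappa_2<2/3$.* By (8) and concavity, $1\le\mathbb E\Lambda(a_1D,a_2D,a_3D)(\mathbf e_1)$. The choice $x=1/3$ has mean cost $\frac53/(1+\kappa)$. It is optimal only if $a_2+a_3=2a_1$, which has probability zero. So $1+\kappa<5/3$.

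*The bound $\kappa_2\ge2/5$.* For $y\in\mathbb R^3$ with zero sum, put $A^*(y)=\sup_h(2\langle y,h\rangle-A(h))$. Define three vectors with zero sum by
$$y^{(i)}_l=\tfrac35\big(y_l\mathbf 1_{l\ne i}+y_i/3\big).$$
Let $h^{(i)}$ be $h$ with $h_i$ replaced by $x$. Direct computation gives $\sum_i\langle y^{(i)},h^{(i)}\rangle=\langle y,h\rangle$ and $\sum_i|y^{(i)}|^2=\frac35|y|^2$. The first identity implies
$$\Lambda(A_1,A_2,A_3)^*(y)\le\sum_iA_i^*(y^{(i)}).$$
By symmetry, $\mathbb EZ^*(y)=z^*|y|^2$, and $0<z^*<\infty$ because $\mathbb E\,m(Z)^{-1}<\infty$. Now (6) gives $z^*\le\frac35z^*/(1-\kappa)$.

*The bound $\kappa_1<0.98$.* By (1) and (6), $Z^u(\mathbf e_i)\le a_u\sum_{l\ne i}Z^{ul}(\mathbf e_i)$. Insert this in (1) for $u=2,3$. Then condition on the clocks of $1,2,3$ and of the children of $2$ and $3$. By (8) and Jensen's inequality,
$$1\le\mathbb E\min\big(a_2(a_{22}+a_{23})+a_3(a_{32}+a_{33}),\ a_1+a_2(a_{21}+a_{22})+a_3(a_{31}+a_{33})\big).$$
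The right side is nonincreasing in $\kappa$, so it is enough to show that it is less than $1$ for $\kappa=0.98$. It equals
$$\frac4{(1+\kappa)^2}-\mathbb E(S-a_1)_+,\qquad S=a_2(a_{23}-a_{21})+a_3(a_{32}-a_{31}).$$

We have $\mathbb Ea_u^k=1/(1+k\kappa)$ and $(a_{23}-a_{21})^4\le(a_{23}-a_{21})^2$. For $\kappa=0.98$, these give $\mathbb ES^2>0.1118$ and $\mathbb ES^4<0.087$. The variable $S$ is symmetric and independent of $U_1$, and $(s-1)_+\le s_+^2/4$. Therefore
$$\mathbb E(S-U_1)_+=\tfrac12\mathbb ES_+^2-\tfrac12\mathbb E(S-1)_+^2\ge\tfrac14\mathbb ES^2-\tfrac1{64}\mathbb ES^4>0.0265.$$
Finally $a_1\ge U_1$, $\mathbb E(a_1-U_1)<0.0051$ and $4/1.98^2<1.0204$. The right side is thus less than $1.0204+0.0051-0.0265<1$.

*The bound $\kappa_2<\kappa_1$.* Minimizing over real functions gives a smaller value than minimizing over $\{0,1\}$-valued ones, so $\kappa_2\le\kappa_1$. Suppose that both equal $\kappa$. Let $Z$ be the limit for $p=1$, and let $\widetilde Z$ be the limit for $p=2$, restricted to $\{0,1\}^3$.

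The pairs $q(j)e^{-\kappa j}(\widetilde Z,Z)$ satisfy the hypotheses of Lemma 7 for $p=1$. Hence $Z=a\widetilde Z$ a.s., and the same holds in the triangles $1,2,3$. Comparing the two versions of (6), we find that the real minimizer $x$ lies in $\{0,1\}$ for each $h=\mathbf e_i$.

This minimizer is $s_i/(s_1+s_2+s_3)$, where $s_i\ge0$ is the total coefficient of $(x-h_i)^2$. So two of the $s_i$ vanish, say $s_2$ and $s_3$. Then $\widetilde Z^1(\mathbf e_1)\le s_2+s_3=0$, which contradicts definiteness. $\square$

## 4. Asymptotic behavior of the cuts

### 4.1 Reduction to finitely many vertices

This subsection holds for both values of $p$. For $f:V(G_n)\to\mathbb S$, put
$$\mathcal E_n(f)=n^{-\kappa/2}\sum_{xy\in E(G_n)}|f(x)-f(y)|^p=n^{-\kappa/2}\Big(D(f_\varnothing)+\sum_{v\in F(G_n)}D(f_v)\Big).$$
We use the following notation.

- The stationary measure is $\pi_n(x)=\deg(x)/(6n+6)$, and $\sigma_n=(6n+6)n^{-\kappa/2}$.
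- The interior of $u$ is $\mathrm{In}(u)=\{x_v:v\succeq u\}$, and $\pi_n(u)=\pi_n(\mathrm{In}(u))$.
- The old vertices are $\mathcal V_K=\{o_1,o_2,o_3\}\cup\{x_u:|u|\le K\}$.
- For $g:\mathcal V_K\to\mathbb S$, $\ \mathcal E_{n,K}(g)$ is the minimum of $\mathcal E_n$ over the extensions of $g$.

Let $Q^u_t$ and $N^u_t$ be the boundary form and the number of faces of the part of $T_t$ inside $u$. Since $e^{2t_n}\sim2n/W$, Theorem 8 gives
$$n^{-\kappa/2}Q^u_{t_n}\longrightarrow(2/W)^{\kappa/2}e^{-\kappa b_u}Z^u\quad\text{a.s.}\tag{9}$$

**Lemma 10.** *Almost surely, the following statements hold.*

*(i) For each vertex $x$, $\pi_n(x)\to0$. For each word $u$, $\pi_n(u)\to\mu(u)>0$. Moreover $\mu(u)=\sum_i\mu(ui)$ and $\max_{|u|=k}\mu(u)\to0$.*

*(ii) For each $K$, $\mathcal E_{n,K}$ converges to a limit that vanishes only on constants.*

*(iii) For each $u$ and $\varepsilon>0$, there are functions $f_n$ with values in $\mathbb S\cap[0,1]$ such that $\mathcal E_n(f_n)$ is bounded and $\limsup_n\pi_n(f_n\ne\mathbf 1_{\mathrm{In}(u)})\le\varepsilon$.*

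**Proof.** (i) The faces around a fixed vertex form a Yule process of rate 1, so their number is $O(e^t)=o(N_t)$. Hence $\pi_n(u)=N^u_{t_n}/N_{t_n}+o(1)$. The limit is $\mu(u)=e^{-2b_u}W^u/W$, where $W^u$ is a copy of $W$ independent of $b_u$. The last assertion follows from
$$\mathbb E\sum_{|u|=k}(W\mu(u))^2=(3/5)^k\,\mathbb EW^2.$$

(ii) Use (9) and the identity
$$n^{\kappa/2}\mathcal E_{n,K}(g)=D(g_\varnothing)+\sum_{|v|=K+1}Q^v_{t_n}(g_v).$$

(iii) Take $K\ge|u|$, and let $f_n$ be a minimal extension of the restriction of $\mathbf 1_{\mathrm{In}(u)}$ to $\mathcal V_K$. It can differ from $\mathbf 1_{\mathrm{In}(u)}$ only inside the triangles $uw$ of depth $K+1$ for which $w$ misses a letter. Their total $\mu$-mass is nonincreasing in $K$. By symmetry, its mean is at most $3(2/3)^{K+1}$. $\square$

We now show that no small triangle is a serious bottleneck. If $u$ is split in $G_n$, put $m_n(u)=\operatorname{med}_im(Q^{ui}_{t_n})$. Let $y$ be a corner of $u$. Among any two children of $u$, at least one contains both $x_u$ and $y$. Therefore
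$$\sum_{v\in F(G_n),\,v\succeq u}D(f_v)\ge\tfrac12m_n(u)\,|f(x_u)-f(y)|^p.\tag{10}$$

**Lemma 11.** *Almost surely, the sequence*
$$\omega_k=\sup_n\ \max_{|u|=k,\ u\text{ split in }G_n}\frac{2n^{\kappa/2}\pi_n(u)}{m_n(u)}$$
*decays at least geometrically.*

**Proof.** Put $S=\sup_se^{-2s}N_s$ and $I=\inf_se^{-\kappa s}m(Q_s)$. Let $S_u$ and $I_u$ be their copies in the triangle $u$. By Theorem 8, $0<I\le1$. By Lemma 1(iii),
$$I\ge\tfrac12e^{-\kappa\xi}\operatorname{med}_iI_i.$$
Since $\kappa<1$, Lemma 3 gives $\mathbb P(I<1/x)=O(x^{-r})$ for some $r>1$. Hence $1/\operatorname{med}_iI_i$ has a finite moment of some order greater than 2. As $S$ has all moments, the variable
$$R_u=\frac{S_{u1}+S_{u2}+S_{u3}}{\operatorname{med}_iI_{ui}}$$
is square integrable.

We have $\pi_n(u)\le N^u_{t_n}/N_{t_n}$ and $N^u_{t_n}/m_n(u)\le e^{(2-\kappa)(t_n-b_u)}R_u$. The sequence $n^{\kappa/2}e^{(2-\kappa)t_n}/N_{t_n}$ is a.s. bounded. So, for a finite random constant $C$,
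$$\omega_k\le C\max_{|u|=k}e^{-(2-\kappa)b_u}R_u.$$
Finally,
$$\mathbb E\sum_{|u|=k}\big(e^{-(2-\kappa)b_u}R_u\big)^2=\Big(\frac3{5-2\kappa}\Big)^k\,\mathbb ER_\varnothing^2,$$
and $3/(5-2\kappa)<1$. The Borel–Cantelli lemma concludes the proof. $\square$

Define $f^{[K]}$ as follows. It equals $f$ on $\mathcal V_K$, and it equals $f(x_u)$ on $\mathrm{In}(u)$ for each $u$ with $|u|=K$. It depends only on the restriction of $f$ to $\mathcal V_K$.

The difference $f^{[k]}-f^{[k-1]}$ vanishes outside the sets $\mathrm{In}(u)$ with $|u|=k$. On such a set it equals $f(x_u)-f(y)$, for a corner $y$ of $u$. By (10), its $L^p(\pi_n)$ norm is at most $(\omega_k\mathcal E_n(f))^{1/p}$. Summing over $k$, we obtain, for all $n$ and $f$,
$$\|f-f^{[K]}\|_{L^p(\pi_n)}\le\eta_K\,\mathcal E_n(f)^{1/p},\qquad\eta_K:=\sum_{k>K}\omega_k^{1/p}\xrightarrow[K\to\infty]{}0.\tag{11}$$

### 4.2 The conductance

**Theorem 12.** *Almost surely, $n^\alpha\Phi_n$ converges to a limit in $(0,\infty)$. In particular, $n^{0.51}\Phi_n\to0$ a.s.*

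**Proof.** Take $p=1$, so that $\sigma_n\sim6n^\alpha$. Put $B_n(f)=\min(\pi_n(f=0),\pi_n(f=1))$. Then
$$\frac1{\sigma_n\Phi_n}=\max_{f\text{ nonconstant}}\frac{B_n(f)}{\mathcal E_n(f)}.$$
By (11), this differs by at most $\eta_K$ from
$$\max_f\frac{B_n(f^{[K]})}{\mathcal E_n(f)}=\max_g\frac{B_n(g^{[K]})}{\mathcal E_{n,K}(g)},$$
where $g$ ranges over the nonconstant functions $\mathcal V_K\to\{0,1\}$.

For fixed $K$, this last maximum has finitely many terms, and each has a finite limit by Lemma 10(i) and (ii). Hence $1/(\sigma_n\Phi_n)$ is a Cauchy sequence. Its limit is positive by Lemma 10(iii), applied to $u=1$. $\square$

**Note 1.** The limit is not deterministic. Take $f=1$ on the corners and the interior of the triangle $1123$, and $f=0$ outside $\mathrm{In}(1)$. Extend $f$ optimally in the six remaining triangles $12$, $13$, $111$, $113$, $1121$ and $1122$. Let the clocks of these six triangles tend to infinity, the other clocks being fixed. By (6) and (9), the limiting energy of $f$ tends to $0$, while $\mu(1123)$ and $\mu(2)$ stay bounded below. Thus $0$ belongs to the support of the limit.

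### 4.3 The dual map

**Theorem 13.** *Equip the dual map $G_n^*$ with its graph distance divided by $n^{1-\alpha}$. Almost surely, it converges for the Gromov–Hausdorff topology to a compact metric space with more than one point.*

**Proof.** Take $p=1$, so that $1-\alpha=\kappa/2$. Identify each edge of $G_n$ with the midpoint of its dual edge. By planar duality, $Q^u_{t_n}(\mathbf e_i)$ is the length of a shortest dual path inside $u$ between the two sides that meet at the $i$th corner.

Let $\mathcal M_K$ be the set of sides of the triangles of depth $K$. Distances in $\mathcal M_K$ are shortest path distances in a fixed finite graph. Its edge lengths are the $Q^u_{t_n}(\mathbf e_i)$ with $|u|=K$, together with the length 1 between outer sides. By (9), the rescaled distances converge. The limiting distance from an inner side to an outer side is positive.

Each triangle shares a side with its parent. So, for large $n$, every dual vertex lies within
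$$\tfrac12+\sum_{k>K}\max_{|u|=k,\ b_u\le t_n}\|Q^u_{t_n}\|\le\tfrac12+e^{\kappa t_n}\sum_{k>K}\max_{|u|=k}e^{-\kappa b_u}S'_u$$
of $\mathcal M_K$, where $S'_u$ is the copy of $S'=\sup_se^{-\kappa s}\|Q_s\|$ in $u$. For $r>2/\kappa$, the quantity
$$\mathbb E\sum_{|u|=k}(e^{-\kappa b_u}S'_u)^r=\Big(\frac3{1+r\kappa}\Big)^k\,\mathbb ES'^r$$
decays geometrically. The series above therefore converges a.s.

It follows that the rescaled spaces form a Cauchy sequence. The Gromov–Hausdorff space of compact metric spaces is complete (see [5, Chapter 7] for background), which ends the proof. $\square$

## 5. Asymptotic behavior of the random walk

In this section $p=2$, so that $\sigma_n\sim6n^\beta$. Let $P_n$ be the transition operator of the simple random walk on $G_n$, and let $\lambda_{1,n}\le\lambda_{2,n}\le\cdots$ be the nonzero eigenvalues of $\mathrm{Id}-P_n$.

No laziness is needed. Indeed, summing $(f(x)+f(y)+f(z))^2\ge0$ over all the faces $xyz$ shows that $P_n\ge-\frac12\mathrm{Id}$.

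### 5.1 The semigroup

List the vertices of $G_n$, starting with $o_1,o_2,o_3$ and continuing with the $x_u$ in lexicographical order. Give them consecutive intervals of $[0,1]$, of lengths $\pi_n(x)$. This identifies $L^2(\pi_n)$ with a space of step functions in $L^2[0,1]$. We extend $P_n$ by zero on the orthogonal complement.

Put $\delta_x=\mathbf 1_x/\pi_n(x)$. Then $P_n^k\delta_x$ is the density at time $k$ of the walk started from $x$.

By Lemma 10(i), the interval occupied by $\mathrm{In}(u)$ converges to an interval $J(u)$ of length $\mu(u)$. The indicators of the $J(u)$ span a dense subspace of $L^2[0,1]$.

**Theorem 14.** *Almost surely, there is a strongly continuous semigroup $(H_s)$ of self-adjoint Markov operators on $L^2[0,1]$, compact for $s>0$, with the following properties.*

*(i) For every $s>0$, $\ P_n^{\lfloor s\sigma_n\rfloor}\to H_s$ in operator norm.*

*(ii) For every $s>0$ and every vertex $x$, $\ P_n^{\lfloor s\sigma_n\rfloor}\delta_x$ converges in $L^2$ to a density $\varrho_s(x)$, and $\varrho_{s+s'}(x)=H_{s'}\varrho_s(x)$.*

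*(iii) For every $j\ge1$, $\ \sigma_n\lambda_{j,n}\to\lambda_j\in(0,\infty)$.*

**Proof.** Let $\mathcal G_n$ be the inverse of $\sigma_n(\mathrm{Id}-P_n)$ on the step functions with mean zero, extended by zero on their orthogonal complement. Since $\mathcal E_n(f)=\sigma_n\langle f,(\mathrm{Id}-P_n)f\rangle$, we have, for $v\in L^2[0,1]$ and $c\in\mathbb R$,
$$\langle v+c\delta_x,\mathcal G_n(v+c\delta_x)\rangle^{1/2}=\max_{f\text{ nonconstant}}\frac{|\langle v,f-\int f\rangle+c(f(x)-\int f)|}{\mathcal E_n(f)^{1/2}}.\tag{12}$$

Take $K$ such that $x\in\mathcal V_K$. By (11), replacing $f$ by $f^{[K]}$ in the numerator changes the maximum by at most $\eta_K(\|v\|_2+|c|)$. The new maximum runs over functions $g$ on $\mathcal V_K$, with denominator $\mathcal E_{n,K}(g)^{1/2}$. Moreover,
$$g^{[K]}\longrightarrow\sum_{|u|=K}g(x_u)\mathbf 1_{J(u)}\quad\text{in }L^2.$$
By Lemma 10(ii), the new maximum converges uniformly for bounded $(v,c)$. Letting $K\to\infty$, we see that the same is true of (12).

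By polarization, $\mathcal G_n$ converges in norm to a compact nonnegative operator $\mathcal G$, and $\mathcal G_n\delta_x$ converges in $L^2$ to some $g_x$.

Suppose that $\int v=0$ and $\mathcal Gv=0$. By (12), $\langle v,f_n\rangle\to0$ whenever $\mathcal E_n(f_n)$ is bounded. Lemma 10(iii) then gives $\langle v,\mathbf 1_{J(u)}\rangle=0$ for all $u$, so $v=0$. Thus the kernel of $\mathcal G$ consists of the constants, and $\mathcal G$ has infinitely many positive eigenvalues $1/\lambda_j$. Norm convergence gives (iii).

Let $\Pi$ be the projection on constants, and let $k=\lfloor s\sigma_n\rfloor$. Put
$$F_n(y)=y^{-1}\big(1-1/(\sigma_ny)\big)^k,\qquad F(y)=y^{-1}e^{-s/y},\qquad F_n(0)=F(0)=0.$$
Then $P_n^k=\Pi+F_n(\mathcal G_n)\mathcal G_n$. The spectrum of $\mathcal G_n$ lies in $\{0\}\cup[2/(3\sigma_n),\infty)$, and $F_n-F\to0$ uniformly on this set. Hence $F_n(\mathcal G_n)\to F(\mathcal G)$ in norm.

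This proves (i) and (ii), with $H_s=\Pi+F(\mathcal G)\mathcal G$ and $\varrho_s(x)=1+F(\mathcal G)g_x$. The operator $H_s$ fixes the constants and multiplies the $j$th eigenfunction of $\mathcal G$ by $e^{-s\lambda_j}$. Together these functions form an orthonormal basis, which gives the semigroup property, strong continuity and compactness. Positivity passes to the limit from $P_n^k$. $\square$

### 5.2 The mixing time

Put
$$d_n(k)=\max_x\tfrac12\|P_n^k\delta_x-1\|_1,\qquad t^{(n)}_{\rm mix}(\varepsilon)=\min\{k:d_n(k)\le\varepsilon\}.$$

**Theorem 15.** *Almost surely, there is a continuous, strictly decreasing bijection $d:(0,\infty)\to(0,1)$ such that $d_n(\lfloor s\sigma_n\rfloor)\to d(s)$ for all $s>0$. Consequently, for every $\varepsilon\in(0,1)$,*
$$n^{-\beta}\,t^{(n)}_{\rm mix}(\varepsilon)\longrightarrow6\,d^{-1}(\varepsilon)\in(0,\infty),$$
*and there is no cutoff.*

**Proof.** *Reaching an old vertex.* By (10), the effective resistance between $x_u$ and the corners of $u$ is at most $2/m_n(u)$. The mean exit time from a set is at most its volume times the resistance from the starting point to its complement (see [16, Chapter 9]). So, starting from $x_u$, the walk reaches a corner of $u$ in mean time at most $\sigma_n\omega_{|u|}$.

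This corner is either an outer vertex or some $x_v$ with $|v|<|u|$. Iterating, we find that the hitting time $\tau_K$ of $\mathcal V_K$ satisfies
$$\max_x\mathrm E_x\tau_K\le\sigma_n\sum_{k>K}\omega_k.$$
Fix $0<s'<s$ and $\varepsilon>0$. Markov's inequality and the strong Markov property give a $K$ with the following property.

$(**)$ For large $n$ and every $x$, the density $P_n^{\lfloor s\sigma_n\rfloor}\delta_x$ is within $\varepsilon$, in $L^1$, of a convex combination of densities $P_n^k\delta_y$ with $y\in\mathcal V_K$ and $k\ge\lfloor s'\sigma_n\rfloor$.

Define $d(s)=\sup_x\frac12\|\varrho_s(x)-1\|_1$. By $(**)$ and Theorem 14(ii),
$$d(s)\le\liminf_nd_n(\lfloor s\sigma_n\rfloor)\le\limsup_nd_n(\lfloor s\sigma_n\rfloor)\le d(s').\tag{13}$$

*Continuity.* The convex combinations in $(**)$ are bounded in $L^2$. Thus, for each $\varepsilon$, all the $\varrho_s(x)$ lie within $\varepsilon$, in $L^1$, of a bounded subset of $L^2$. The operators $H_r$ are compact on $L^2$ and are contractions of $L^1$. It follows that, for every $s_0>0$, the closure $\mathcal P$ of the set of densities $\varrho_{s_0}(x)$ is compact in $L^1$. For $s\ge s_0$,
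$$d(s)=\max_{v\in\mathcal P}\tfrac12\|H_{s-s_0}(v-1)\|_1.\tag{14}$$
Hence $d$ is continuous and tends to $0$ at infinity. The convergence of $d_n$ now follows from (13).

*Strict monotonicity.* The standard bound $2d_n(k)\ge|1-\lambda_{1,n}|^k$ [16, Chapter 12] shows that $d>0$. By (14), it is enough to prove that $\|H_sw\|_1<\|w\|_1$ for every $s>0$ and every nonzero $w\in L^1$ with mean zero.

If equality held, $H_rw_+$ and $H_rw_-$ would have disjoint supports for all $r\le s$. The function
$$r\longmapsto\langle H_{2r}(w_+\wedge1),\,w_-\wedge1\rangle$$
would then vanish on $(0,s]$. This is impossible, since it is analytic on $(0,\infty)$ and has a positive limit at infinity.

*The limit at zero.* Start the walk from $\pi_n$ conditioned on $\mathrm{In}(u)$. In the limit, this gives
$$d(s)\ge\langle\mathbf 1_{J(u)},H_s\mathbf 1_{J(u)}\rangle/\mu(u)-\mu(u).$$
By strong continuity, $d(0+)\ge1-\mu(u)$ for every $u$. So $d(0+)=1$. $\square$

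## 6. Appendix

We prove Proposition 5. We fix $G$ and a nonconstant $h$, write $\Lambda(\cdot)$ for $\Lambda_G(\cdot)(h)$, and assume that $\delta\le1/2$.

### 6.1 Proof of Proposition 5 for $p=1$

We may take $h=\mathbf e_1$. A face is *cut* by $f$ if $f$ is not constant on its corners. It then has exactly two bichromatic sides. So the bichromatic edges form disjoint cycles in the dual map, and one of these cycles passes through the infinite face.

When the forms are definite, a minimizer has no other cycle: exchanging the colors inside such a cycle would lower the cost. Thus its finite cut faces form a self-avoiding path that starts at the side $o_1o_2$. There are at most $2^\ell$ such paths with $\ell$ faces.

Let $(\psi_u)$ be i.i.d. bounded variables, and let $\gamma$ be any random path of this kind. Summing over all paths gives
$$\mathbb E\exp\Big(\sum_{u\in\gamma}\psi_u-|\gamma|\log(4\mathbb Ee^\psi)\Big)\le\sum_{\ell\ge1}2^\ell4^{-\ell}=1.$$
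By Jensen's inequality,
$$\mathbb E\sum_{u\in\gamma}\psi_u\le\mathbb E|\gamma|\cdot\log(4\mathbb Ee^\psi).\tag{15}$$

Put $L=4M+1$. Define $Y=LD$ if $\zeta>1$, and $Y=X+\zeta D$ otherwise. Then
$$\mathbb P(\|Y\|<L)\ge\tfrac12,\qquad m(Y)\ge m(X)\wedge1,\qquad Y\le X+L(\zeta\wedge1)D.$$
Let $\gamma$ and $\gamma'$ be the paths of minimizers for $(Y_u)$ and $(X_u)$, each chosen as a function of the corresponding forms only.

Choose $\theta=\theta(M)$ such that $\mathbb Ee^{-\theta(m(X)\wedge1)}\le1/8$. Applying (15) with $\psi=-\theta(m(X)\wedge1)$, we get
$$\mathbb E|\gamma|\le2\theta\,\mathbb E\Lambda(Y),\qquad\mathbb E|\gamma'|\le2\theta\,\mathbb E\Lambda(X).\tag{16}$$

Let $E_u$ be the event that $u$ would belong to $\gamma$ if $Y_u$ were replaced by $LD$. It is independent of $(X_u,\zeta_u)$. On $E_u\cap\{\|Y_u\|<L\}$, some coloring that cuts $u$ is strictly cheaper than all those that do not, so $u\in\gamma$. Hence $\mathbb P(E_u)\le2\mathbb P(u\in\gamma)$.

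On $\{\zeta_u>1\}$, the events $E_u$ and $\{u\in\gamma\}$ coincide. Using the minimizer for $Y$ as a test function, we obtain
$$\mathbb E\Lambda(X+\zeta D)\le\mathbb E\Lambda(Y)+\mathbb E\big[(\|X\|+\zeta)\mathbf 1_{\zeta>1}\big]\sum_u\mathbb P(E_u)\le\mathbb E\Lambda(Y)+2(M+1)\delta\,\mathbb E|\gamma|.$$

Next take $\psi=(\zeta\wedge1)\log(1/\delta)$. By convexity, $\mathbb Ee^\psi\le1+\delta^{-1}\mathbb E\zeta\le2$. Using the minimizer for $X$ and (15),
$$\mathbb E\Lambda(Y)\le\mathbb E\Lambda(X)+\frac{L\log8}{\log(1/\delta)}\,\mathbb E|\gamma'|.$$
The last two bounds and (16) prove the proposition. $\square$

### 6.2 Proof of Proposition 5 for $p=2$

We first estimate the effect of changing the form on a single face $u$. Let $A$ and $B$ be definite, with $A\le aB$ and $B\le bA$. Let $f$ and $g$ be the minimizers when $u$ carries $A$ and $B$ respectively, the other forms being fixed.

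Test the two Euler–Lagrange equations against $f-g$ and subtract. In terms of the associated bilinear forms, this gives
$$A(f_u,f_u-g_u)-B(g_u,f_u-g_u)\le0.$$
Hence
$$A(f_u)\le A(f_u,g_u)+B(g_u,f_u)\le(\sqrt a+\sqrt b)\sqrt{A(f_u)B(g_u)}.$$
The roles of $A$ and $B$ can be exchanged, so
$$\frac{B(g_u)}{2(a+b)}\le A(f_u)\le2(a+b)B(g_u).\tag{17}$$

Write $m=m(X)$. For $\lambda\in[0,1]$, put
$$X^\lambda=X+\lambda\zeta D,\qquad\Psi(\lambda)=\mathbb E\Lambda(X^\lambda),\qquad R^\lambda=2\Big(\|X^\lambda\|+\frac1{m+\lambda\zeta}\Big).$$
Let $f$ be the minimizer for $(X^\lambda_v)$. Let $g^u$ be the minimizer when $X^\lambda_u$ is replaced by $D$; it is independent of $(X_u,\zeta_u)$. Put $\Sigma=\sum_u\mathbb ED(g^u_u)$.

Since $\mathbb ER^\lambda\le6M$, the lower bound in (17) gives
$$\Psi(\lambda)\ge\Sigma\,\mathbb E(1/R^\lambda)\ge\Sigma/(6M).$$
The derivative of $\Lambda(X^\lambda)$ in $\lambda$ is $\sum_u\zeta_uD(f_u)$. So $\Psi$ is absolutely continuous, and the upper bound in (17) gives
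$$\Psi'(\lambda)=\mathbb E\sum_u\zeta_uD(f_u)\le\Sigma\ \mathbb E\frac{\zeta R^\lambda}{m+\lambda\zeta}.$$
Divide and integrate over $\lambda$. With $y=\zeta/m$, we obtain
$$\log\frac{\Psi(1)}{\Psi(0)}\le12M\ \mathbb E\Big[(\|X\|+\zeta)\log(1+y)+\frac{y\wedge1}{m}\Big].$$

By the Cauchy–Schwarz inequality, $\mathbb Ey^{1/2}\le(\delta M)^{1/2}$. Moreover $\log^2(1+y)\le16y^{1/2}$ and $(y\wedge1)^5\le y^{1/2}$. Apply Hölder's inequality, with exponents $(2,2)$ for the first term and $(5/4,5)$ for the second. The right side is then at most $C(M)\,\delta^{1/10}$, uniformly in $G$ and $h$. $\square$
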